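\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Gravitational-wave matched filtering with fewer queries than Grover search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how well a quantum algorithm of restricted depth can search a bank of gravitational wave templates by evaluating the signal-to-noise ratio (SNR). Earlier simulations suggested that a restricted-depth Grover search is optimal for this task. We prove that it is not. For a bank of $J$ post-Newtonian templates with two mass parameters, and a signal of SNR $A$ in Gaussian noise, we construct an algorithm which succeeds with probability of order $\min\{1,p^2A^4/J\}$ after $p\ge2$ evaluations. Below saturation, this exceeds the success probability of Grover's search by a factor $\Omega(\rho_0^4)=\Omega(\log^2J)$, where $\rho_0$ is the detection threshold. A complete search needs fewer evaluations by a factor $\Omega(\log J)$. We also prove that our algorithm is optimal, up to a constant, among all quantum algorithms which work for every SNR circuit of a given fixed accuracy. The results are asymptotic in $J$.
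\end{abstract}

\section{Introduction}

Since the observation of GW150914 \cite{Abbott}, gravitational waves (GWs) from compact binaries have been detected routinely. Most of these signals are found by matched filtering, in which the detector output is compared with each waveform in a bank of templates \cite{Allen}. A candidate is reported when the signal-to-noise ratio (SNR) of some template crosses a threshold $\rho_0$. The number $J$ of templates rises steeply as lighter binaries are included \cite{Owen}, and the cost of the search rises with it.

Quantum computers offer one way to reduce this cost. In \cite{Gao}, Grover's algorithm \cite{Grover} was used to search the bank with $O(\sqrt J)$ evaluations of the SNR. The number of qubits was lowered in \cite{Miyamoto}, and a phase-matched variant was recently studied in \cite{Yu}. These algorithms all treat the bank as an unstructured list, for which Grover's algorithm is optimal \cite{BBBV,Zalka}.

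However, nearby templates have correlated SNRs, and an algorithm might profit from this. Pye et al.\ \cite{Pye} tested the idea by simulating variational quantum algorithms (VQAs) on a two-mass bank, including the Quantum Approximate Optimization Algorithm (QAOA) \cite{Farhi} and a multivariable extension \cite{QMOA}. None of them had a higher success probability than a restricted-depth Grover search (RDGS). The authors concluded that the problem appears to have almost no usable structure, so that RDGS seems to be optimal.

Here we will settle this question for large banks and SNR circuits of fixed accuracy. We will show that, for a signal of SNR $A$, the best success probability at depth $p\geq2$ is
\begin{equation}
 \Theta\bigl(\min\{1,\,p^2A^4/J\}\bigr),\qquad\text{whereas RDGS achieves}\qquad O\bigl(p^2A^4/(\rho_0^4J)\bigr).
\end{equation}
The gain comes from the templates on which the signal is comparable to the noise but far below the threshold. Two queries to these templates can be made to interfere at the true parameters. Our algorithm needs no variational training. For $p\ge CA^2$, with $C$ a constant, we obtain the same scaling from the modulus of the SNR alone, which is the function queried in \cite{Pye}.

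Several of the ingredients have precedents. Classical hierarchical searches use a lower threshold on a coarse bank \cite{Mohanty}, and our modulus algorithm is of this type. Liu \cite{Liu} proposed locating the source of a wavefront from a constant number of quantum samples, in the setting of radial functions. Our focusing estimate uses a change of variables from Fourier restriction theory \cite{Fefferman}. Our limits on other algorithms rest on the hybrid argument of \cite{BBBV}; hiding a function behind its evaluation error is familiar from quantum optimization (e.g., \cite{Gong}).

This paper is organized as follows: Section~\ref{sec:background} sets out the signal model and the query model. In Section~\ref{sec:alg}, we construct the algorithms. We bound the performance of all other algorithms and state the main theorems in Section~\ref{sec:bounds}. Section~\ref{sec:discussion} discusses their scope, and Section~\ref{sec:conclusion} concludes.

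\section{Background}\label{sec:background}

We first describe the search problem, and then the algorithms that we allow. Throughout, $c$ and $C$ denote positive constants which may change from line to line. They depend only on the noise curve, the frequency band, the grid spacing and the shape of the bank. All statements are for sufficiently large $J$.

\subsection{Gravitational wave detection}

As in \cite{Pye}, we neglect spins, fix the time of coalescence at its true value, and place the signal on a grid point.

\subsubsection{Matched filtering}

We measure frequency in units of the low-frequency cutoff $f_L$, and treat it as a continuous variable in a fixed band $I=[1,f_H]$. If $S$ is the noise power spectral density, let $w(f)\propto f^{-7/3}/S(f)$ with $\int_Iw=1$. We assume that $w$ is positive and continuously differentiable. The whitened template with parameters $x$ is $h_x=\sqrt w\,e^{-i\Psi_x}$, and two templates have overlap
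\begin{equation}
 K(x,x')=\langle h_x,h_{x'}\rangle=\int_Iw\,e^{i(\Psi_x-\Psi_{x'})}\,df .
\end{equation}
For a signal with parameters $x_*$, amplitude $A$ and phase $\phi$, the filter output is
\begin{equation}
 z(x)=Ae^{i\phi}K(x,x_*)+Z(x),\qquad \rho(x)=|z(x)| .
\end{equation}
The noise $Z$ is a circular complex Gaussian field with $E[Z(x)Z(x')^*]=2K(x,x')$. In particular, $\Pr[|Z(x)|>t]=e^{-t^2/2}$.

\subsubsection{GW templates}

We use the TaylorF2 phase to 3.5 post-Newtonian order \cite{Buonanno},
\begin{equation}
 \Psi=\frac{3}{128\,\eta v^5}\Bigl[1+\frac{20}{9}\Bigl(\frac{743}{336}+\frac{11}{4}\eta\Bigr)v^2+\sum_{k=3}^7\bigl(a_k+b_k\ln v\bigr)v^k\Bigr].
\end{equation}
Here $\eta$ is the symmetric mass ratio, $v=v_Lf^{1/3}$, and $v_L=(\pi GMf_L)^{1/3}$ for total mass $M$, with the speed of light set to one. The coefficients $a_k,b_k$ are polynomials in $\eta$, with $b_3=b_4=0$. We take the first two terms as coordinates, writing
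\begin{equation}
 \Psi_x=x\cdot\psi+R_x,\qquad \psi(f)=\kappa\,(f^{-5/3},f^{-1}),
\end{equation}
\begin{equation}
 \kappa x_1=\frac{3}{128\,\eta v_L^5},\qquad \kappa x_2=\frac{5}{96\,\eta v_L^3}\Bigl(\frac{743}{336}+\frac{11}{4}\eta\Bigr).
\end{equation}
The constant $\kappa\in(0,1]$ sets the grid spacing. Let $\zeta=\frac{11}{4}\eta/(\frac{743}{336}+\frac{11}{4}\eta)$, which is below $0.28$ for $0<\eta<0.3$. In this range the coordinates are one-to-one, since $x_2/x_1^{3/5}$ is a decreasing function of $\eta$ alone. The Jacobian of $(\ln x_1,\ln x_2)$ with respect to $(\ln v_L,\ln\eta)$ is $2-5\zeta>0.6$.

Large banks arise from small masses. Fix an axis-parallel closed rectangle in the range of these coordinates, and stretch its sides by $v_0^{-5}$ and $v_0^{-3}$, where $v_0\to0$. This multiplies $v_L$ by $v_0$ and leaves $\eta$ unchanged. The bank $X$ is the set of integer points in the stretched rectangle. It has $J=\Theta(v_0^{-8})$ templates and sides of order $J^{5/8}$ and $J^{3/8}$. Any fixed range of $\eta$ and $v_L/v_0$ is covered by a bounded number of such rectangles.

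The remainder $R_x$, and its derivatives in $f$, $\ln v_L$ and $\ln\eta$, are $O(v_0^{-2})$. Since $x_1,x_2\ge cv_0^{-3}$, the chain rule gives
\begin{equation}\label{eq:eps}
 |\nabla_x\partial_f^mR_x|\le\varepsilon=O(J^{-1/8}),\qquad 0\le m\le3,
\end{equation}
throughout the rectangle.

\subsubsection{Template search}

The signal parameters $x_*$ are uniform in $X$. A search \emph{succeeds} if it outputs a template with $\rho(x)>\rho_0$, which is the criterion used in \cite{Pye}. We assume
\begin{equation}\label{eq:range}
 \rho_0^2\ge5\ln J,\qquad \rho_0+5\le A=O(J^{1/25}).
\end{equation}
The first condition keeps false alarms rare. Indeed, a union bound gives
\begin{equation}\label{eq:fa}
 \Pr\bigl[\max_{x\in X}|Z(x)|>0.9\rho_0\bigr]\le Je^{-0.405\rho_0^2}\le1/J .
\end{equation}
The upper limit on $A$ ensures that $\varepsilon A^3\to0$.

\subsection{Quantum query algorithms}

A circuit for the SNR returns an approximation $\hat z(x)$ to $z(x)$. A \emph{query} is a unitary
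\begin{equation}
 \sum_{x\in X}\ket x\bra x\otimes U_x\bigl(\hat z(x)\bigr),
\end{equation}
where the algorithm chooses the unitary-valued functions $U_x$. We call it a \emph{modulus query} if $U_x$ depends only on $|\hat z(x)|$. Both kinds have essentially the same cost, because the circuit computes the complex sum before taking its modulus. An algorithm of \emph{depth} $p$ makes at most $p$ queries, separated by arbitrary data-independent unitaries, and then measures the register $\ket x$. Each layer of RDGS, or of the VQAs in \cite{Pye}, contains one modulus query.

We fix an accuracy $0<\Delta\le1$, and call $\hat z$ \emph{admissible} if $|\hat z(x)-z(x)|\le\Delta$ for all $x$. The \emph{guaranteed success probability} of an algorithm is its smallest success probability over admissible $\hat z$, averaged over $x_*$ and $Z$. We write $P_{\rm opt}(p)$ for the supremum over algorithms of depth $p$, which may depend on $A$. A template \emph{passes} if $|\hat z(x)|>\rho_0+1$. This takes one modulus query to check and implies success. By \eqref{eq:range}, $x_*$ passes whenever $|Z(x_*)|<3$.

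We will need two standard tools. The first is amplitude amplification \cite{BHMT}, with a random number of rounds \cite{BBHT}. Suppose that a $q$-query circuit outputs a passing template with probability $\sin^2\vartheta$. After $k$ rounds, which use $(2k+1)q+k$ queries in total, this probability is $\sin^2((2k+1)\vartheta)$. Its average over $0\le k<n$ is
\begin{equation}\label{eq:avg}
 \frac12-\frac{\sin4n\vartheta}{4n\sin2\vartheta}\ \ge\ \frac14\min\{1,n^2\sin^2\vartheta\}.
\end{equation}
For $\vartheta\le\pi/4n$, the inequality follows by applying $\sin u\ge2u/\pi$ to each term of the average. For larger $\vartheta$, either $\sin2\vartheta\ge1/n$ or $\sin4n\vartheta\le0$. A depth $p\ge q$ allows $n\ge p/6q$, and so gives a passing template with probability at least
\begin{equation}\label{eq:aa}
 c\min\{1,(p/q)^2\sin^2\vartheta\}.
\end{equation}

The second tool is search on bounded-error inputs \cite{HMW}. Suppose that each of $n$ subroutines computes a bit with error probability at most $1/10$, and that at least one of the bits is $1$. Then $O(\sqrt n)$ coherent calls to the subroutines find the index of such a bit with probability at least $2/3$.

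\section{Quantum algorithm for GW template search}\label{sec:alg}

The key property of the problem is that the overlap between templates decays slowly. We first quantify this, and then use it in two ways.

\subsection{The SNR below the threshold}

Define $K_0(d)=\int_Iw\,e^{id\cdot\psi}df$, which is the overlap when $R_x$ is dropped.

\begin{lemma}\label{lem:decay}
There is a constant $C_0$ such that, for $x,x'\in X$ and $d=x-x'$,
\begin{equation}
 |K(x,x')|,\ |K_0(d)|\le C_0(1+|d|)^{-1/2},\qquad |K(x,x')-K_0(d)|\le\varepsilon|d| .
\end{equation}
\end{lemma}

\begin{proof}
The last bound follows from \eqref{eq:eps}. For the others, let $d\ne0$ and write $\Psi_x-\Psi_{x'}=|d|F$. By \eqref{eq:eps}, $F$ differs from $(d/|d|)\cdot\psi$ by $O(\varepsilon)$ in $C^3(I)$. Since $\det(\psi',\psi'')=\frac{10}{9}\kappa^2f^{-17/3}$ does not vanish, $|F'|+|F''|\ge c$ on $I$. As $F'''$ is bounded, $I$ splits into a bounded number of intervals, on each of which $|F'|\ge c/4$ or $|F''|\ge c/4$. On an interval of the first kind, integration by parts gives $O(|d|^{-1})$. On one of the second kind, van der Corput's second-derivative lemma \cite[Ch.~VIII, \S1]{Stein} bounds the integral by $C|d|^{-1/2}(\sup w+\int|w'|)$. The same argument applies to $K_0$.
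\end{proof}

It follows that, for $0<\delta\le A$, the neighbourhood on which a signal at $x$ exceeds $\delta$ satisfies
\begin{equation}\label{eq:nbhd}
 \mathcal N_\delta(x):=\{x'\in X:A|K(x,x')|>\delta\},\qquad |\mathcal N_\delta(x)|\le C(A/\delta)^4 .
\end{equation}
RDGS only responds to a neighbourhood with $\delta$ of order $\rho_0$. We will use one with $\delta$ of order one.

Let $\Lambda=\max_I|\psi_2'/\psi_1'|$ and fix an integer $\ell\ge4\Lambda+1$. For an integer $r\ge1$, define a \emph{cell} and its \emph{probe} by
\begin{equation}
 Q=\{0,\dots,r-1\}^2,\qquad \Gamma=\{(j_1,2r):j_1\in\mathbb Z,\ |j_1|\le\ell r\}.
\end{equation}
Then $r\le|\Gamma|\le3\ell r$, and $r\le|j-u|\le(\ell+3)r$ for all $u\in Q$ and $j\in\Gamma$. Choose disjoint closed intervals $I_1,I_2\subset I$ of positive length, and set
\begin{equation}
 g_n(d)=\frac1{2\pi}\int_{I_n}e^{id\cdot\psi}\,|\psi_1'|\,df,\qquad\beta_n=\int_{I_n}w\,df,\qquad\beta=\min\{\beta_1,\beta_2\}.
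\end{equation}
The filter $g_n$ carries the part of the signal in the band $I_n$ from the probe back to the cell. We combine the two filters in a linear map $\mathcal F:\mathbb C^{\Gamma\times\Gamma}\to\mathbb C^Q$,
\begin{equation}
 (\mathcal FY)(u)=\sum_{j,j'\in\Gamma}g_1(u-j)\,g_2(u-j')\,Y_{jj'} .
\end{equation}

\begin{lemma}\label{lem:focus}
(a) For $u\in Q$ and $n=1,2$,
\begin{equation}
 \sum_{j\in\Gamma}|g_n(u-j)|^2\le1,\qquad\sum_{j\in\Gamma}g_n(u-j)K_0(j-u)=\beta_n+O(r^{-1/2}).
\end{equation}
(b) $\|\mathcal F\|\le C_1$ for a constant $C_1$ which is independent of $r$.
\end{lemma}

\begin{proof}
Change variables to $t=\psi_1(f)\in(0,1]$. Then $\psi_2=\omega(t):=\kappa(t/\kappa)^{3/5}$, which is strictly concave.

(a) As functions of $j_1\in\mathbb Z$, the numbers $g_n(u-j)$ and $K_0(j-u)^*$ are the Fourier coefficients on $[0,2\pi]$ of
\[
 e^{i[u_1t+(u_2-2r)\omega(t)]}\quad\text{multiplied by}\quad\mathbf 1_{I_n}\quad\text{and by}\quad2\pi\mathbf 1_Iw/|\psi_1'|,
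\]
respectively. By Parseval's identity, the first sum, extended to all $j_1\in\mathbb Z$, is at most $1$. The second sum, so extended, equals $\beta_n$.

For the added terms, $d=j-u$ satisfies $|d_1|>4\Lambda r\ge2\Lambda|d_2|$. Hence $|d\cdot\psi'|\ge|d_1\psi_1'|/2$, and integration by parts gives $|K_0(d)|\le C/|d_1|$. The squares of these overlaps sum to $O(1/r)$, so the Cauchy--Schwarz inequality bounds the added terms by $O(r^{-1/2})$.

(b) Let $\tilde Y(t,t')=\sum_{j,j'}Y_{jj'}e^{-i(j_1t+j_1't')}$ and $D=\psi_1(I_1)\times\psi_1(I_2)$. Then
\[
 (\mathcal FY)(u)=\frac1{(2\pi)^2}\int_D\tilde Y(t,t')\,e^{-2ir\nu_2}\,e^{iu\cdot\nu}\,dt\,dt',\qquad\nu=\bigl(t+t',\ \omega(t)+\omega(t')\bigr).
\]
The sign of $t-t'$ is constant on $D$, so strict concavity makes $(t,t')\mapsto\nu$ one-to-one. Its image lies in $[0,2]^2$, and its Jacobian satisfies $\mathcal J=|\omega'(t)-\omega'(t')|\ge c$ because the intervals are disjoint. We can therefore use $\nu$ as the integration variable and apply Parseval's identity twice:
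\[
 \sum_{u\in\mathbb Z^2}|(\mathcal FY)(u)|^2=\frac1{(2\pi)^2}\int_D\frac{|\tilde Y|^2}{\mathcal J}\,dt\,dt'\le C\sum_{j,j'}|Y_{jj'}|^2 .\qedhere
\]
\end{proof}

\subsection{A focusing circuit with two queries}\label{sec:focus}

The algorithms only need an estimate $A_0$ of the amplitude, with $A_0\le A\le2A_0$. We set
\begin{equation}
 r=\lfloor A_0^2/b^2\rfloor,\qquad B=2C_0A_0/\sqrt r,
\end{equation}
where $b\ge36\sqrt{3\ell}/\beta$ is a constant. Note that $r\to\infty$ as $J\to\infty$.

Tile the plane with the cells $x_0+Q$, where $x_0\in r\mathbb Z^2$. Keep those for which both $x_0+Q$ and $x_0+\Gamma$ lie in $X$. There are at most $J/r^2$ of them, and they cover all but a fraction $O(rJ^{-3/8})=o(1)$ of the bank. The circuit has three steps.
\begin{enumerate}
\item Prepare a uniform superposition over the kept cells, together with two registers, each in a uniform superposition over $j\in\Gamma$.
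\item For each of these two registers, query the template $x_0+j$. Rotate a fresh ancilla so that the amplitude of $\ket0$ is $y_j/B$, where $y_j$ is the point of the disk $|y|\le B$ nearest to $\hat z(x_0+j)$.
\item Apply to the two registers, and one more ancilla, a unitary whose $\ket0$-to-$\ket0$ block is $\mathcal F/C_1$ (padded with zeros). Output $x_0+u$, where $u$ is the resulting value. If $u\notin Q$, output any template.
\end{enumerate}
The unitary in the last step exists because $\mathcal F/C_1$ is a contraction. It is the same for every cell and does not depend on the data.

We call a cell \emph{quiet} if $\sum_{j\in\Gamma}|Z(x_0+j)|^2\le16|\Gamma|$.

\begin{proposition}\label{prop:focus}
With probability at least $3/4$ over $x_*$ and $Z$, the following holds for every admissible $\hat z$. The template $x_*$ passes, and the circuit outputs it with probability at least $cA^4/J$.
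\end{proposition}

\begin{proof}
Suppose that $x_*=x_0+u_*$ lies in a kept cell, that this cell is quiet, and that $|Z(x_*)|<3$. By Markov's inequality, this has probability at least $1-o(1)-\frac18-e^{-9/2}\ge\frac34$.

Let $s_j=Ae^{i\phi}K_0(j-u_*)$. Lemma~\ref{lem:decay} gives $|s_j|\le B$ and
\begin{equation}\label{eq:point}
 |\hat z(x_0+j)-s_j|\le|Z(x_0+j)|+\Delta+(\ell+3)A\varepsilon r\le|Z(x_0+j)|+2 .
\end{equation}
Projection onto the disk fixes $s_j$ and does not increase distances. Hence
\begin{equation}\label{eq:ltwo}
 \|y-s\|_2\le6\sqrt{|\Gamma|}<9\sqrt{3\ell r}\le\beta A/4 .
\end{equation}
By Lemma~\ref{lem:focus}(a), the sums $\alpha_n=\sum_jg_n(u_*-j)y_j$ then satisfy
\[
 |\alpha_n|\ge A\bigl(\beta-O(r^{-1/2})\bigr)-\beta A/4\ge\beta A/2 .
\]

Consider the branch of the correct cell. After step 2, its component with both ancillas in $\ket0$ is $y\otimes y/(B^2|\Gamma|)$. After step 3, the amplitude of $u_*$ with all three ancillas in $\ket0$ therefore has modulus
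\[
 \frac{|\alpha_1\alpha_2|}{C_1B^2|\Gamma|}\ge\frac{\beta^2}{48\,\ell\,C_0^2C_1},
\]
which is a constant. The branch has probability at least $r^2/J\ge cA^4/J$.
\end{proof}

The unitary in step 3 acts on a space of dimension $O(r^2)$, so it can be built from $O(r^4)=O(J^{8/25})$ two-qubit gates \cite{Shende}. For $A=O(\sqrt{\ln J})$ this is polylogarithmic in $J$. By comparison, the duration of the waveform is proportional to $x_1$, so one direct evaluation of the SNR sums $\Omega(J^{5/8})$ frequency bins. The queries thus dominate the gate count.

\subsection{A search using only the modulus}

The focusing circuit relies on the phase of $\hat z$. Without the phase, we can still recognize the correct cell from the number of moderately large SNR values on its probe.

\begin{proposition}\label{prop:modulus}
There is a circuit with $O(A^2)$ modulus queries for which the following holds, with probability at least $3/4$ over $x_*$ and $Z$. For every admissible $\hat z$, it outputs a passing template with probability at least $cA^8/J$.
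\end{proposition}

\begin{proof}
We first show that the signal is large on a constant fraction of its probe. Lemma~\ref{lem:focus}(a) and the Cauchy--Schwarz inequality give $\sum_{j\in\Gamma}|K_0(j-u_*)|^2\ge\beta^2/4$. The terms smaller than $\beta^2/(24\ell r)$ contribute at most $\beta^2/8$, and no term exceeds $C_0^2/r$. Thus $|s_j|\ge2\lambda$ on at least a fraction $4\alpha$ of $\Gamma$, where
\[
 2\lambda=\frac{b\beta}{\sqrt{24\ell}},\qquad4\alpha=\frac{\beta^2}{24\,\ell\,C_0^2}.
\]
Increase the constant $b$ until $\lambda\ge8$ and $256/\lambda^2\le\alpha$. On the probe of a quiet cell, $|Z|>\lambda/4$ then holds on at most a fraction $\alpha$ of the points. If the cell of $x_*$ is quiet, \eqref{eq:point} shows that $|\hat z|>\lambda$ on at least a fraction $3\alpha$ of its probe.

Next, sort the kept cells into $\mu^2$ classes by the value of $x_0/r$ modulo an integer $\mu$. Any other cell in the class of $x_*$ has its probe at distance at least $(\mu-\ell-3)r$ from $x_*$. Since $A^2\le8b^2r$, Lemma~\ref{lem:decay} lets us choose a constant $\mu$ such that $A|K(x,x_*)|\le\lambda/4$ on all of these probes. If such a cell is quiet, then $|\hat z|>\lambda$ on at most a fraction $\alpha$ of its probe. Querying $O(\alpha^{-2})=O(1)$ random probe points therefore distinguishes the cell of $x_*$ from the other cells in its class, with error at most $1/10$, provided that they are quiet.

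Split each class into blocks of $r^2$ cells, allowing one smaller block per class. There are at most $J/r^4+\mu^2\le2J/r^4$ blocks. On a probe, Lemma~\ref{lem:decay} bounds the row sums of the matrix $K$, and hence its norm, by $C\sqrt r$. The norm of $Z$ on the probe is therefore a $Cr^{1/4}$-Lipschitz function of a standard Gaussian vector, and its mean is at most $\sqrt{2|\Gamma|}$. An $L$-Lipschitz function of such a vector exceeds its mean by $t$ with probability at most $e^{-t^2/2L^2}$ \cite[Thm.~5.6]{BLM}. So a cell fails to be quiet with probability at most $e^{-c\sqrt r}$. With probability $1-o(1)$, $x_*$ lies in a kept cell and every cell of its block is quiet. With probability at least $3/4$, we also have $|Z(x_*)|<3$.

The circuit chooses a block uniformly at random, and applies the bounded-error search of \cite{HMW} to its cells. It then runs Grover's search for a passing template in the cell that was found, in the version for an unknown number of solutions \cite{BBHT}. Each stage is given a fixed budget of $O(r)$ queries, and all measurements are deferred. On the event above, both stages succeed with constant probability in the correct block. That block is chosen with probability at least $r^4/2J$.
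\end{proof}

\section{Performance bounds}\label{sec:bounds}

We now compare these algorithms with RDGS and with every other algorithm of the same depth.

\subsection{Methods}

By \eqref{eq:fa}, except with probability $1/J$, every template above the threshold lies in
\begin{equation}\label{eq:S}
 \mathcal S(x_*):=\mathcal N_{\rho_0/10}(x_*),\qquad|\mathcal S(x_*)|\le J_0:=C(A/\rho_0)^4 .
\end{equation}
It therefore suffices to bound the probability of an output in $\mathcal S(x_*)$. Note that $x\in\mathcal N_\delta(x')$ if and only if $x'\in\mathcal N_\delta(x)$.

\begin{lemma}\label{lem:hybrid}
For each $Z$ and $x_*$ there is an admissible $\hat z$ such that every algorithm of depth $p$ outputs an element of $\mathcal S(x_*)$ with probability at most $C(2p+1)^2(A/\Delta)^4/J$, on average over $x_*$.
\end{lemma}

\begin{proof}
Take $\hat z=z$ on $\mathcal N_\Delta(x_*)$ and $\hat z=Z$ elsewhere. This is admissible. Let $\Pi_{x_*}$ project the register $\ket x$ onto $\mathcal N_\Delta(x_*)$, which contains $\mathcal S(x_*)$. Let $\Phi_t$ be the state just before query $t+1$ when the algorithm is run on $Z$, and let $\Phi_p$ be the final state. These states do not depend on $x_*$.

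Replacing $Z$ by $\hat z$ one query at a time moves the final state by at most $2\sum_{t<p}\|\Pi_{x_*}\Phi_t\|$ \cite{BBBV}. The probability of an output in $\mathcal S(x_*)$ is thus at most
\[
 \Bigl(\|\Pi_{x_*}\Phi_p\|+2\sum_{t<p}\|\Pi_{x_*}\Phi_t\|\Bigr)^2 .
\]
By \eqref{eq:nbhd}, the average of each $\|\Pi_{x_*}\Phi_t\|^2$ over $x_*$ is at most $C(A/\Delta)^4/J$. Minkowski's inequality completes the proof.
\end{proof}

The errors in this lemma are chosen to hide the distant tails of the signal. One can ask whether these tails become useful when the errors know nothing about the signal. To examine this, we also consider \emph{independent errors},
\begin{equation}\label{eq:indep}
 \hat z(x)=z(x)+\sigma\xi_x,\qquad0<\sigma\le1 .
\end{equation}
The real and imaginary parts of the $\xi_x$ are independent standard Gaussians, drawn once and reused in every query.

\begin{lemma}\label{lem:taylor}
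Assume \eqref{eq:indep}, fix $Z$, and let $a=A/\sigma$. Any algorithm of depth $p\geq1$ outputs an element of $\mathcal S(x_*)$ with probability at most $C[J_0(pa)^4+(pa)^6]/J$, on average over $x_*$ and $\xi$.
\end{lemma}

\begin{proof}
We first make the queries smooth functions of the signal, by holding the errors in quantum registers as in \cite{Zhandry}. Attach a copy of $L^2(\mathbb C)$ to each template. For $s\in\mathbb C$, define
\[
 \gamma_s(\xi)=(2\pi)^{-1/2}e^{-|\xi-s|^2/4},\qquad W(s)=\frac{\ket{\gamma_0+\gamma_s}\bra{\gamma_0+\gamma_s}}{1+e^{-|s|^2/8}}-\mathbb I .
\]
Since $\braket{\gamma_0|\gamma_s}=e^{-|s|^2/8}$, the operator $W(s)$ is a reflection which exchanges $\gamma_0$ and $\gamma_s$. Its derivatives in $s\in\mathbb R^2$ up to third order are uniformly bounded.

The output distribution is unchanged if register $x$ starts in $\gamma_{s_x}$, with $s_x=ae^{i\phi}K(x,x_*)$, and query $t$ applies $U_{t,x}(Z(x)+\sigma\xi_x)$, where $\xi_x$ is now the position operator. After conjugating by $\bigotimes_xW(s_x)$, every register starts in $\gamma_0$, and the query at $x$ becomes $O_{t,x}(s_x)$, where
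\[
 O_{t,x}(s)=W(s)\,U_{t,x}(Z(x)+\sigma\xi_x)\,W(s).
\]
The derivatives of $O_{t,x}$ up to third order are bounded by a constant, whatever the function $U_{t,x}$.

Regard the complex span $\mathcal H$ of the templates as a real Hilbert space. For $y\in\mathcal H$, set
\[
 O_t(y)=\sum_x\pi_x\otimes O_{t,x}(\langle h_x,y\rangle),\qquad\Phi_t(y)=V_tO_t(y)\Phi_{t-1}(y),
\]
where $\pi_x=\ket x\bra x$, the $V_t$ are the unitaries between queries, and $\Phi_0$ is constant. A signal at $\theta\in X$ corresponds to $y=ae_\theta$, with $e_\theta=e^{i\phi}h_\theta$.

Let $\Phi_t^{(m)}$ be the $m$th Taylor coefficient at $y=0$, viewed as a linear map on $\mathcal H^{\otimes m}$. Each $O_{t,x}$ depends on only two orthonormal coordinates of $y$, and the $\pi_x$ are mutually orthogonal. So, for any vector $\chi$, the first two derivatives of $O_t(y)\chi$ have Hilbert--Schmidt norm at most $C\|\chi\|$. The Leibniz rule and induction on $t$ give
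\begin{equation}\label{eq:hs}
 \|\Phi_t^{(m)}\|_{\rm HS}\le Cp^m,\qquad m=0,1,2,\quad t\le p .
\end{equation}
Write $T_t(\theta)=\sum_{m\le2}a^m\Phi_t^{(m)}e_\theta^{\otimes m}$ for the quadratic Taylor polynomial. Let $\Pi_\theta$ project onto $\mathcal S(\theta)$. Since $\|e_\theta\|=1$ and $\sum_\theta\Pi_\theta\le J_0\mathbb I$,
\begin{equation}\label{eq:poly}
 \sum_\theta\|\Pi_\theta T_p(\theta)\|^2\le3\sum_{m\le2}a^{2m}\sum_\theta\|\Pi_\theta\Phi_p^{(m)}\|_{\rm HS}^2\le CJ_0(pa)^4 .
\end{equation}

It remains to bound the Taylor remainder. By unitarity, $\|\Phi_p(ae_\theta)-T_p(\theta)\|\le\sum_t\|E_t(\theta)\|$, where
\[
 E_t(\theta)=O_t(ae_\theta)T_{t-1}(\theta)-V_t^{-1}T_t(\theta)=\sum_{m\le2}a^m\bigl(O_t-O_t^{\le2-m}\bigr)(ae_\theta)\,\Phi_{t-1}^{(m)}e_\theta^{\otimes m}
\]
and $O_t^{\le n}$ is the Taylor polynomial of $O_t$ of degree $n$. On the range of $\pi_x$, the operator in brackets has norm at most $C(a|K(x,\theta)|)^{3-m}$. Hence
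\begin{equation}\label{eq:defect}
 \sum_\theta\|E_t(\theta)\|^2\le Ca^6\sum_{m\le2}\sum_x\|G^{x,m}\|\,\|\pi_x\Phi_{t-1}^{(m)}\|_{\rm HS}^2,
\end{equation}
where $G^{x,m}$ is the Gram matrix of the vectors $|K(x,\theta)|^{3-m}e_\theta^{\otimes m}$, indexed by $\theta$.

We claim that $\|G^{x,m}\|\le C$. Put $x$ at the origin and write $[\theta]=1+|\theta|$. Lemma~\ref{lem:decay} gives
\[
 |G^{x,m}_{\theta\theta'}|\le C\,[\theta]^{-(3-m)/2}\,[\theta-\theta']^{-m/2}\,[\theta']^{-(3-m)/2}.
\]
By summing separately over $|\theta'|\le|\theta|/2$, over $|\theta'-\theta|\le|\theta|/2$, and over the rest, we find
\[
 \sum_{\theta'\in\mathbb Z^2}[\theta-\theta']^{-m/2}[\theta']^{-(5-m)/2}\le C[\theta]^{(1-m)/2},\qquad m=0,1,2 .
\]
Thus $\sum_{\theta'}|G^{x,m}_{\theta\theta'}|[\theta']^{-1}\le C[\theta]^{-1}$, and Schur's test proves the claim.

By \eqref{eq:hs}, the right side of \eqref{eq:defect} is at most $Ca^6p^4$. Minkowski's inequality then gives $\sum_\theta\|\Phi_p(ae_\theta)-T_p(\theta)\|^2\le C(pa)^6$. We combine this with \eqref{eq:poly} and divide by $J$.
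\end{proof}

\subsection{Results}

Our main result fixes the optimal success probability at every depth $p\ge2$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range} and fix $0<\Delta\le1$. For all $p\ge2$,
\begin{equation}\label{eq:main}
 c\min\Bigl\{1,\frac{p^2A^4}{J}\Bigr\}\le P_{\rm opt}(p)\le\frac{C}{\Delta^4}\min\Bigl\{1,\frac{p^2A^4}{J}\Bigr\}.
\end{equation}
The lower bound requires knowing $A$ only within a factor of two. For $p\ge CA^2$, it is attained with modulus queries alone. In contrast, even with exact SNR values, RDGS has success probability
\begin{equation}\label{eq:rdgs}
 P_{\rm RDGS}(p)\le\frac{Cp^2A^4}{\rho_0^4J}.
\end{equation}
The bound \eqref{eq:rdgs} also holds for QAOA with the complete-graph mixer, for any cost function and any angles.
\end{theorem}

\begin{proof}
Apply \eqref{eq:aa} to Proposition~\ref{prop:focus}, with $q=2$, to obtain the lower bound in \eqref{eq:main}. Applying it to Proposition~\ref{prop:modulus}, with $q=O(A^2)$, gives the same bound for modulus queries. The upper bound follows from Lemma~\ref{lem:hybrid} and \eqref{eq:fa}.

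For \eqref{eq:rdgs}, we use a known bound on amplification \cite{Bridi,Xie}. Up to a phase, the complete-graph mixer is $\mathbb I+(e^{i\tau}-1)\ket+\bra+$, where $\ket+$ is the uniform superposition. It changes each amplitude by at most $2/\sqrt J$, while the phase shifts preserve moduli. After $p$ layers, each template therefore has probability at most $(2p+1)^2/J$. RDGS is the case $\tau=\pi$. The claim now follows from \eqref{eq:S}.
\end{proof}

For $2\le p\le\sqrt J/A^2$, our algorithm thus outperforms RDGS by a factor
\begin{equation}
 \Omega(\rho_0^4)=\Omega(\ln^2J).
\end{equation}
For a complete search, we take $p=C\sqrt J/A^2$. On the event in either proposition, \eqref{eq:avg} shows that a run then succeeds with probability at least $1/4$. A constant number of repetitions brings the overall success probability above $2/3$. The optimal number of queries at fixed accuracy is therefore $\Theta(\sqrt J/A^2)$, while Grover's search needs $\Omega(\rho_0^2\sqrt J/A^2)$.

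If $A$ is unknown, we run the search for $A_0=\rho_0,2\rho_0,4\rho_0,\dots$, up to the limit in \eqref{eq:range}. The costs form a geometric series with sum $O(\sqrt J/\rho_0^2)$. For signals within a constant factor of the threshold, this replaces the $\Theta(\sqrt J)$ evaluations used in \cite{Gao,Miyamoto,Yu,Pye} by $O(\sqrt J/\ln J)$.

Independent errors give a similar picture at small depth.

\begin{theorem}\label{thm:indep}
Assume \eqref{eq:range}, $A\le\rho_0^2$, and the error model \eqref{eq:indep}. The two-query circuit succeeds with probability at least $cA^4/J$. Every algorithm of depth $p\ge1$ succeeds with probability at most $C(pA/\sigma)^6/J$.
\end{theorem}

\begin{proof}
With probability at least $7/8$, the vector $\sigma\xi$ has norm at most $4\sqrt{|\Gamma|}$ on the probe of $x_*$. The first bound in \eqref{eq:ltwo} then holds with $9$ in place of $6$, which our choice of $b$ allows. So, on an event of probability at least $5/8$, the proof of Proposition~\ref{prop:focus} shows that $\rho(x_*)>\rho_0$ and that $x_*$ is output with probability at least $cA^4/J$. The second claim follows from Lemma~\ref{lem:taylor} and \eqref{eq:fa}, since $J_0\le CA^2$.
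\end{proof}

For fixed $p\ge2$, fixed $\sigma$ and $A=\Theta(\sqrt{\ln J})$, the best success probability in this model lies between $c\ln^2J/J$ and $C\ln^3J/J$.

\section{Discussion}\label{sec:discussion}

The SNR landscapes in \cite{Pye} are dominated by noise away from a narrow band around the signal. How can they contain usable structure?

The signal contributes an amount of order one to the SNR on roughly $A^4$ templates. On any single template, this is hard to tell from a noise fluctuation. Along a probe, however, these small contributions add coherently and recover a constant fraction of the full SNR. Each probe register has dimension of order $r$, while a cell has $r^2$ templates, which is why the circuit uses two of them. RDGS discards all of this information when it compares the SNR with $\rho_0$. The complete-graph mixer cannot use it either, because it ignores the positions of the templates. By Theorem~\ref{thm:main}, there is nothing further to gain at fixed accuracy. The advantage over RDGS is unbounded, but for thresholds of order $\sqrt{\ln J}$ it is only polylogarithmic.

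We also note the limits of these results. The constants have not been optimized and we have run no simulations, so we make no claim of an advantage on the particular grids of \cite{Pye}. The analysis covers two mass parameters with a known time of coalescence. The matching upper bound in Theorem~\ref{thm:main} concerns algorithms which must tolerate every error of size $\Delta$. For independent errors, Theorem~\ref{thm:indep} leaves a factor $A^2$ open at fixed depth, and its dependence on $p$ need not be sharp. We have no matching bound for an exact SNR oracle. Finally, methods which restructure the filter itself, such as the classical screening of \cite{Kacanja}, lie outside the query model and are not restricted by our bounds.

\section{Conclusion}\label{sec:conclusion}

In this paper, we studied whether a restricted-depth Grover search is the best quantum algorithm for the GW template search. We found that it is not: the sub-threshold SNR of post-Newtonian templates can be used to raise the success probability by a factor of order $\rho_0^4$, starting from a depth of two. The resulting search takes $\Theta(\sqrt J/A^2)$ evaluations of the SNR, which is optimal at fixed accuracy. It would be interesting to find the corresponding exponent of $A$ when spins and the time of coalescence are included in the search.

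\end{document}
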